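# Reconfiguring Undirected Paths Is PSPACE-Complete at Treewidth Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple path in an undirected graph can slide by gaining an edge at one end while losing an edge at the other. We show that deciding whether one path can slide to another is PSPACE-complete in graphs of treewidth two and maximum degree three. Since the problem takes linear time in trees, this determines the exact treewidth at which it becomes hard. We also solve the problem in polynomial time in cactus graphs, and show that it is XL-hard when parameterized by the feedback vertex set number.

## 1 Introduction

Think of a simple path in an undirected graph as a train that may run in either direction. The *decision problem* for path reconfiguration asks whether the train can get from a given start position to a given goal position. The *optimization problem* asks for the fewest steps.

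Demaine, Eppstein, Hesterberg, Jain, Lubiw, Uehara and Uno [6] introduced these problems and began to chart the graphs in which they are tractable. They gave a linear-time algorithm for trees, fixed-parameter algorithms for tree-depth and circuit rank, and an algorithm that is polynomial for each fixed feedback vertex set number. They also proved the decision problem PSPACE-complete when the bandwidth, and hence the treewidth, is at most an unspecified constant. For tree-like graphs between these extremes, such as cactus graphs, they left the complexity open.

Our aim is to find where in this range the problem becomes hard. We prove the following results:

1. The decision problem is PSPACE-complete in graphs of treewidth two and maximum degree three. Neither bound can be lowered unless P = PSPACE.
2. The decision problem can be solved in polynomial time in cactus graphs, answering a question from [6]. More generally, this holds whenever each block has polynomially many paths. Deleting a single edge puts each of the hard graphs of our first result into such a class.
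3. The decision problem is XL-hard when parameterized by the feedback vertex set number. As a consequence, unless FPT = W[1], deletion distance to a minor-closed class gives fixed-parameter tractability exactly when the class has bounded tree-depth.

The first result is the main one. Its graphs are rings of gadgets joined by plain paths, so there is no room for wires between gadgets. Information is passed through the length of the train instead. Each end can back up only as far as the other end can advance into a dead end. We use this to force one end to copy the bits that the other end erases. The ring then acts as a shift register, and each lap of the train advances its clock.

### 1.1 Related work

Wrochna [13] showed that many reconfiguration problems are PSPACE-complete at some constant bandwidth. Explicit bounds have been harder to obtain. Bousquet et al. [4] proved hardness at treewidth twelve for dominating sets under token sliding, and Abbas et al. [1] recently reached treewidth four for independent sets. List colouring reconfiguration, whose input carries a list at every vertex, is hard at pathwidth two [9].

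In the game Snake the path may only move forwards. That problem is PSPACE-complete in grid graphs [5], and is fixed-parameter tractable in the length of the path [7], as is our decision problem [6]. We do not bound the length of the path.

Several ingredients come from earlier work. The trimming procedure in Section 4 generalizes the back-and-forth motion in the tree algorithm of [6], and our hubs play a role like their loose paths. Section 5 uses their idea of threading gadgets onto a cycle with long connectors, so that sliding simulates the rerouting of disjoint paths, a problem studied in [11]. It also uses tapes with periodically numbered positions, as in [4]. For the role of XL in reconfiguration, see [2].

## 2 Preliminaries

The length $|P|$ of a path is its number of edges, and a *$k$-path* is a simple path of length $k\ge1$. A *step* removes an edge from one end of a $k$-path and adds an edge at the other end, provided that the result is a $k$-path. As in [6], the two ends are not distinguished, and the new edge may lead to the vertex just vacated. Every step can be undone. The decision problem is in PSPACE by Savitch's theorem.

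A path is *long* if its length is at least $k$. All $k$-subpaths of a long path can slide to one another. We call two long paths *equivalent* if the $k$-subpaths of one can be reconfigured into those of the other. We will often use the following fact.

**Observation 1.** Two long paths are equivalent if they share a long subpath, or if both are subpaths of a single path or cycle.

A *block* is a maximal 2-connected subgraph or a bridge. A *cactus* is a connected graph whose blocks are edges and cycles.

## 3 Treewidth two

We first show how dead ends force the two ends of a path to take turns. We then define a PSPACE-hard shift register, and simulate it by a ring of gadgets.

### 3.1 Sidings

**Definition 1.** Let $H$ be a graph and $K$ a positive integer. A *route* is a path of at least $K$ edges between two leaves (degree-one vertices) of $H$. Two routes differ by a *move* if they share a subpath of $K$ edges that starts at a common endpoint.

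Let $D=|V(H)|$. Form $G$ by attaching to each leaf of $H$ a *siding*, a pendant path with $D$ new vertices, and set $k=K+D$. A route $R$ together with its two sidings is a long path $R^+$ in $G$.

**Lemma 1.** $R^+$ is equivalent to $R'^+$ if and only if $R$ can be turned into $R'$ by moves.

*Proof.* If two routes differ by a move, their extensions share a $k$-path. This proves one direction.

For the other, note that every $k$-path meets one or two sidings. If it meets only one, it has at least two edges in that siding and at least $K$ edges in $H$. Let $\mathcal R$ be the set of routes reachable from $R$. Call a $k$-path *good* if either:

- it meets two sidings, and its part in $H$ belongs to $\mathcal R$; or
- it meets one siding, and its first $K$ edges in $H$, counted from that siding, are an initial segment of a route in $\mathcal R$.

A step from a path of the first kind changes no edge in $H$. A step from a path of the second kind still meets the same siding and keeps the same first $K$ edges in $H$. If it enters a second siding, its part in $H$ is therefore one move away from a member of $\mathcal R$. So steps preserve goodness. The $k$-subpaths of $R^+$ are good, and a $k$-subpath of $R'^+$ can be good only if $R'\in\mathcal R$. ∎

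### 3.2 A shift register

**Definition 2.** A *shift register* has cells $0,1,\dots,N$ in cyclic order, where $N=2m\ge4$. It has integer weights $w_1,\dots,w_N$ with $w_m=w_{m+1}=0$, and a positive integer threshold $h$.

A *state* designates one cell as the *hole* and gives every other cell a bit. Cell 0, called the *seam*, can hold only the bit 0.

Consider two states that agree outside cells $j$ and $j+1$. The *early* state has its hole at $j$ and bit $y$ in cell $j+1$. The *late* state has its hole at $j+1$ and bit $x$ in cell $j$. A *shift* passes between them, in either direction. It is allowed if:

- $x=y$; or
- $j=m$, $(x,y)=(1,0)$, and $\sigma\ge h$, where $\sigma$ is the total weight of the other cells that hold a 1.

**Lemma 2.** It is PSPACE-hard to decide whether two states with their hole at the seam are connected by shifts, even when the weights and threshold are written in unary.

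*Proof.* We reduce from the following PSPACE-complete problem [10]. We are given a graph on vertices $1,\dots,n$, a number $h$, and independent sets $I,J$ of size at least $h$. The question is whether $I$ can be turned into $J$ by adding or removing one vertex at a time, through independent sets of size at least $h$. We may assume $h\ge3$, by adding three isolated vertices to the graph and both sets, and raising $h$ by three.

Let $b=3n^3+1$ and $p_i=i+bi^2+b^2i^3$. A sum $p_i+p_j+p_l$ determines the first three power sums of $i,j,l$, and hence the multiset $\{i,j,l\}$. (Such sets are classical; see [3].) In particular, the differences $p_j-p_i$ with $i\ne j$ are all distinct. Define

$$\omega(p_j-p_i)=\begin{cases}1&\text{if $i\neq j$ are nonadjacent,}\\-n&\text{if $i,j$ are adjacent,}\end{cases}$$

and let $\omega$ be zero elsewhere. Set $m=p_n+1$. For $0<d<m$, give cell $m-d$ weight $\omega(-d)$ and cell $m+1+d$ weight $\omega(d)$.

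The *word* of a state lists the bits in cells $1,\dots,N$, skipping the hole. A state *represents* a set $A$ if, for some offset $r$, the ones in its word are at positions $\{p_i+r:i\in A\}$. The represented set is unique when it has at least two elements. The start and goal states have their hole at the seam and represent $I$ and $J$ with offset zero.

A shift with $x=y$ leaves the word unchanged, except perhaps for adding or deleting a zero at one end. A shift with $x\ne y$ flips position $m$ of the word. Writing $q=m-r$, the latter shift has

$$\sigma=\sum_{j\in A}\omega(p_j-q).$$

If $q=p_i$, then $\sigma\ge h$ exactly when $i$ has no neighbour in $A$ and $|A\setminus\{i\}|\ge h$. This is the condition for adding or removing $i$.

Suppose instead that $q$ is not any $p_i$. If $j$ contributes a nonzero term, then $q+p_a=p_j+p_c$ for some $a,c$ with $a\notin\{j,c\}$. If $j'$ also contributes, with corresponding indices $a',c'$, then
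$$p_j+p_c+p_{a'}=p_{j'}+p_{c'}+p_a.$$
This forces $a=a'$ and $j'\in\{j,c\}$. So there are at most two nonzero terms, and $\sigma\le2<h$.

Thus every reachable state represents a set reachable from $I$. Conversely, each backward lap of the hole increases the offset by one. The register is long enough to reach offset $m-p_i$ without any 1 meeting the seam. We can therefore simulate a legal change at vertex $i$ by going to that offset, flipping position $m$, and returning to offset zero. ∎

### 3.3 Gadgets

Fix a shift register. Let $M=10\,(h+10+\sum_j|w_j|)$, and call $M$ edges one *unit*. Define

$$s_j=100N^2+4j(N-j)\quad(0\le j\le N),\qquad \ell_j=120N^2+4j-s_{j-1}\quad(1\le j\le N),$$

and $\ell_0=0$. Then $s_0=s_N$, consecutive values of $s_j$ differ by at most $4N$, and $19N^2\le\ell_j\le21N^2$ for $j\ge1$. The reason for these formulas is that, for $1\le j<N$,

$$\ell_{j+1}+s_j=\ell_j+s_{j-1}+4,\qquad \ell_j+s_j=\ell_{j+1}+s_{j+1}+4.\tag{1}$$

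The graph $H$ has a gadget for each cell $j$, with *terminals* $c_j$ and $c'_j$. A *spacer*, a path of $s_j$ units, joins $c'_j$ to $c_{j+1}$. Indices are taken modulo $N+1$.

The seam is the single edge $c_0c'_0$, with a pendant path of $s_0+3$ units at each terminal. Every other cell has two *branches* between its terminals (Figure 1).

- Branch 0 is a path of $\ell_j$ units.
- Branch 1 has a path from $c_j$ to a vertex $u_j$ and a path from $c'_j$ to a vertex $u'_j$, called its *stubs*. Each stub has 2 units, except that the stub from $c_m$ to $u_m$ has $3M-h$ edges.
- Two *arcs* join $u_j$ to $u'_j$. Crossing the cell by the *long arc* takes $\ell_jM+w_j$ edges. Crossing it by the *short arc* takes $(\ell_j-4)M$ edges.
- Four pendant paths, called *hairs*, are attached to the first and last inner vertices of branch 0 and of the long arc. Their lengths are specified below.

```
           hair                                    hair
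            |                                       |
      +-----o-------------- branch 0 ---------------o-----+
      |                                                   |
 ---- c             hair                 hair             c' ----
      |              |                    |               |
      +--stub--u-----o----- long arc -----o-----u'--stub--+
               |                                |
               +----------- short arc ----------+
```

**Figure 1.** A cell other than the seam, not to scale.

Set $K=1+M\sum_j(\ell_j+s_j)$. This is the length of the cycle that uses branch 0 in every cell other than the seam.

A *head end* in cell $j$ is a path within the cell from $c_j$ to a leaf. A *tail end* is such a path from $c'_j$. The *bit* of an end is the number of the branch in which it starts. In the seam, all ends have bit 0.

Outside the seam, an end is *direct* if it avoids the other terminal. Otherwise it is a *hook*: it crosses the cell by one branch, and then follows a direct end of the opposite kind in the other branch.

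Four direct ends in each cell are called *strong*:

- The strong head end with bit 0 follows branch 0 to the hair next to $c'_j$. Its length is $\ell_j+s_j+3$ units.
- The strong head end with bit 1 follows the stub and the short arc to $u'_j$, and then runs back along the long arc to the hair next to $u_j$. Its length is $\ell_j+s_j+1$ units.
- The two strong tail ends are their mirror images. Their lengths are $\ell_j+s_{j-1}+3$ and $\ell_j+s_{j-1}+1$ units, respectively.

Each hair belongs to exactly one strong end, and we choose its length to make these values exact. All other direct ends are *weak*. A hook is *full* if it crosses by branch 0 or the long arc, and then follows a strong end.

Unless we count edges explicitly, lengths below are in units and ignore the weights, the threshold and individual edges. These contribute less than half a unit to any path. Every comparison made in units will have a full unit to spare.

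For the appropriate $s\in\{s_{j-1},s_j\}$, a hair on branch 0 has length $s+3$, and a hair on the long arc has length between $s-\ell_j$ and $s-\ell_j+14$. In particular, every hair in cell $j$ is longer than $3\ell_j$.

### 3.4 Regular routes

**Definition 3.** A *regular route* consists of a head end in some cell $j$, a tail end in a cell $j'\in\{j,j+1\}$, and a *body* that runs forwards around the ring from $c'_{j'}$ to $c_j$. The route is *closed* if $j'=j$, and *split* otherwise. It is *full* if its body uses no short arc.

A *tail move* keeps the $K$ edges starting from the head leaf. A *head move* keeps the $K$ edges starting from the tail leaf.

The *depth* of a head end of length $v$ in cell $j$ is $v-\ell_j-s_j$. The depth of a tail end of length $v$ is $v-\ell_j-s_{j-1}$. Depth measures how far the other end can back up into the neighbouring cell.

**Observation 2.** Let a regular route have a head end of depth $\delta$ in cell $j$. Followed from its head leaf, the route reaches $c'_{j+1}$ after at most $K/M+\delta-\ell_{j+1}$ units, with equality if the route is full. Hence a tail move must keep the next $\ell_{j+1}-\delta$ units. From a full route, this is all it needs to keep. The mirror statement holds for head moves.

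If $\ell_{j+1}-\delta$ is negative, the meaning is that the kept part may stop correspondingly far before $c'_{j+1}$.

**Lemma 3.** Head ends in cell $j$ have the following depths.

| End | Depth |
|---|---|
| weak | less than $-1$ |
| strong with bit 0, or any end in the seam | $3$ |
| strong with bit 1 | $1$ |
| hook with bit 0, for $1\le j<N$ | at most $\ell_{j+1}-3$ |
| hook with bit 1, for $1\le j<N$ | at most $\ell_{j+1}-1$ |
| hook in cell $N$ | less than $s_0-1$ |

For $1\le j<N$, the full hooks attain their bounds. The mirror statements hold for tail ends.

*Proof.* The values for strong ends and the seam hold by construction. A weak end in branch 0 consists of one edge and a hair. A weak end in branch 1 uses at most $\ell_j$ units of the branch and then a hair. So every weak end has length at most $\max(s_{j-1},s_j)+15$, and its depth is less than $-1$.

A hook crosses the cell in at most $\ell_j$ units. It then follows a direct tail end in the *other* branch, of length at most $\ell_j+s_{j-1}+e$. Here $e=1$ if the hook has bit 0, and $e=3$ if it has bit 1. Its depth is therefore at most $\ell_j+s_{j-1}-s_j+e$, with equality for a full hook. This equals $\ell_{j+1}-4+e$ for $j<N$, by the first equation of (1), and is less than $s_0-1$ for $j=N$. The second equation of (1) gives the bounds for tail ends. ∎

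**Lemma 4.** Every move from a regular route gives a regular route. A tail move with the head in cell $j$ keeps the head end and the crossings of all cells other than $j$ and $j+1$. It also keeps the branch along which the route leaves $c'_{j+1}$, unless that cell is the seam. The mirror statement holds for head moves.

*Proof.* If $j<N$, Observation 2 and Lemma 3 show that the move keeps at least one unit beyond $c'_{j+1}$. If $j=N$, it keeps part of the spacer between cell 1 and the seam. From there, the new route either ends in cell $j+1$, or crosses that cell and enters cell $j$ at $c'_j$. In the latter case it must end in cell $j$, because $c_j$ is already in use. ∎

We need one length exactly.

**Lemma 5.** Suppose that a regular route has a head end with bit 1 in cell $m$, and a tail end with bit 0 in cell $m+1$. Let $\sigma$ be the total weight of the cells that its body crosses by branch 1. Then the part of the route from its tail leaf to $u_m$ has at most $K+\sigma-h$ edges. Equality holds if the route is full and its tail end is a full hook.

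*Proof.* The tail end has at most $(2\ell_{m+1}+s_{m+1}+1)M$ edges. The body has at most $K-(\ell_m+s_m+\ell_{m+1})M+\sigma$ edges, and the stub has $3M-h$. By (1), these add up to $K+\sigma-h$. ∎

### 3.5 Simulation

The gadget enforces copying as follows. A head end with bit 1 can be strong only by starting along the short arc. But the head can leave the cell only after switching to the long arc. That switch needs a tail hook with bit 1, except at cell $m$ when $\sigma\ge h$. The same constraints apply with head and tail exchanged, without the exception.

To make this precise, we assign a state to every regular route. A cell crossed by the body gets the number of the branch used, and the seam gets 0. A closed route has its hole in the cell containing both ends.

A split route, with head bit $x$ in cell $j$ and tail bit $y$ in cell $j+1$, determines both an early state and a late state. If a shift between them is allowed, we assign either one. Otherwise $x\ne y$, so exactly one end has bit 1. That end continues from its stub along one of the two arcs. If it takes the short arc, we put the hole in that end's cell. If it takes the long arc, we put the hole in the other end's cell.

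**Lemma 6.** If two regular routes differ by a move, their states are equal or differ by a shift.

*Proof.* We treat a tail move with the head in cell $j$. Head moves are the mirror image, except at one point noted below. If both routes are closed, they have the same state by Lemma 4.

Suppose that both are split. By Lemma 4 they have the same early state and the same late state. We may assume that no shift between these is allowed. If $x=1$, the assigned state depends on the head end, which is unchanged. Otherwise $(x,y)=(0,1)$, and the head has depth at most $\ell_{j+1}-3$. The move therefore keeps at least 3 units of the tail end. Its stub has only 2 units, so its choice of arc is unchanged.

The mirror argument for head moves fails only at the longer stub in cell $m$. There, Lemma 5 shows that a change of arc requires $\sigma\ge h$, in which case the shift is allowed.

Finally, suppose that one route is closed and the other is split. The state of the closed route is the early state of the split route. Assume again that no shift to the late state is allowed. We show that the split route is assigned its early state.

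The common head end avoids $c'_j$, so its depth $\delta$ is at most 3. Beyond $c'_{j+1}$, the two routes can share only a portion of the closed route's crossing of cell $j+1$. By Observation 2, this portion has length at least $\ell_{j+1}-\delta$. There are two cases.

- If $x=1$, the head end cannot be weak, since the crossing has length at most $\ell_{j+1}$. It is therefore strong and starts along the short arc. So the hole is at $j$.
- If $y=1$, the shared portion has length at least $\ell_{j+1}-3$. A crossing by the short arc has length only $\ell_{j+1}-4$. Both routes therefore take the long arc from $u'_{j+1}$, and again the hole is at $j$. ∎

**Lemma 7.** If two states are connected by shifts, any two full closed routes with those states are connected by moves.

*Proof.* First fix a state with its hole at $j$. If $j=0$, it has only one full closed route. Otherwise, because hairs are longer than $3\ell_j$, a move can replace either end by any end disjoint from the other.

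Let $E$ be the weak head end in branch 0, and $E'$ the weak tail end in branch 0. If the current tail end is disjoint from $E$, replace the head end by $E$ and then the tail end by $E'$. Otherwise the tail end is the strong one in branch 0, and the head end is in branch 1. In that case, make the same replacements in the opposite order. Thus all full closed routes with the same state are connected.

It remains to simulate one shift, from its early state to its late state. Suppose first that $1\le j<N$. Start with a full closed route whose head end is strong with bit $x$, and make four moves.

1. Replace the tail by the full hook with bit $y$ in cell $j+1$. This keeps the whole crossing of that cell, which suffices because the head has depth at least 1.
2. Replace the head by the full hook with bit $x$ in cell $j$. If $x=0$, this keeps all but one edge of branch 0, which suffices. If $x=1$, it keeps the stub. That suffices when $y=1$, because the tail has depth $\ell_j-1$. When $y=0$, it suffices by Lemma 5, since $j=m$ and $\sigma\ge h$.
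3. Replace the tail by the strong tail end with bit $y$ in cell $j+1$. If $y=0$, this keeps all but one edge of branch 0. If $y=1$, it keeps the stub, which suffices because $x=1$ and the head has depth $\ell_{j+1}-1$.
4. Keep the head's crossing of cell $j$, and continue along the spacer to the strong head end with bit $1-y$ in cell $j+1$. This is possible because the tail has depth at least 1.

The result is a full closed route with the late state.

If $j=N$, then $x=y=0$. Start with the strong head end in branch 0. Move the tail to the pendant path at $c'_0$, and then move the head to the pendant path at $c_0$. In each move the stationary end has depth 3, which suffices. The case $j=0$ is the mirror image. ∎

### 3.6 Hardness

**Theorem 1.** The decision problem for path reconfiguration is PSPACE-complete in graphs of treewidth two and maximum degree three.

*Proof.* Given an instance from Lemma 2, construct $H$ and add sidings to obtain $G$. This takes polynomial time. The graph $G$ has maximum degree three. Apart from pendant paths, it is a ring of two-terminal series-parallel graphs, so it has treewidth two.

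Let $R$ and $R'$ be the full closed routes for the two given states. Choose the start and goal to be $k$-subpaths of $R^+$ and $R'^+$. By Lemma 1, they are equivalent exactly when $R$ and $R'$ are connected by moves. By Lemmas 4, 6 and 7, this holds exactly when the two states are connected by shifts. ∎

These graphs are not outerplanar. The complexity of the problem in outerplanar graphs remains open.

## 4 Cactus graphs

In this section we reduce the decision problem to a search around a single block. We assume that $G$ is connected, and that each block has at most $n^c$ paths, for a fixed constant $c$.

For a block $B$ and a vertex $w$ of $B$, the *part hanging at $w$* consists of $w$ and the components of $G-w$ that do not meet $B$. Fix a longest path $T_B(w)$ starting at $w$ in this part. Let $B^+$ be the union of $B$ and all the paths $T_B(w)$.

By enumerating the paths in each block, dynamic programming on the tree of blocks finds all $T_B(w)$ in polynomial time. It likewise finds a longest extension of a given path at either end. Each graph $B^+$ has polynomially many paths.

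### 4.1 Trimming

Call a path *crossing* if its edges do not all lie in one block. Some inner vertex of such a path separates its two ends, so extensions at the two ends cannot collide.

**Lemma 8.** Given a $k$-path $P$, we can find one of the following in polynomial time:

(a) A crossing path $C$ whose edges are exactly those common to all paths equivalent to $P$. Any two inputs that give the same $C$ are equivalent.

(b) A block $B$, and a $k$-path $X$ in $B^+$ equivalent to $P$, such that for every $w\in B$ some path equivalent to $P$ has no edge in the part hanging at $w$.

*Proof.* If $P$ lies in one block, return (b) with $X=P$. Otherwise, orient $P$ from left to right. For a crossing subpath $C$, let $\lambda(C)$ and $\rho(C)$ be the greatest numbers of edges that can be added at its left and right ends.

Starting from $C=P$, we maintain two invariants:

- $|C|+\lambda(C)\ge k$ and $|C|+\rho(C)\ge k$.
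- Every long path obtained by extending $C$ at only one end is equivalent to $P$.

A left extension and a right extension lie in a common path. So, given the first invariant, it is enough to verify the second for a single extension.

If $|C|+\rho(C)>k$, delete the leftmost edge of $C$ to obtain $C'$. Deleting that edge from a longest right extension of $C$ gives a long right extension $Y$ of $C'$, equivalent to $P$. A long left extension of $C$ is also one of $C'$. If $C'$ is crossing, the invariants therefore hold, and we continue with $C'$.

If instead $C'$ lies in a block $B$, let $u$ be its left end. The deleted edge lies in the part hanging at $u$, so $Z=T_B(u)\cup C'$ is long. Since $Z\cup Y$ is a path, $Z$ is equivalent to $P$. The path $Y$ has no edge in the part hanging at $u$, and $Z$ has no edge in any other hanging part. Return (b), with a $k$-subpath of $Z$ as $X$.

We proceed symmetrically if $|C|+\lambda(C)>k$. If neither inequality holds, then $|C|+\lambda(C)=|C|+\rho(C)=k$. No step from a $k$-path containing $C$ can then remove an edge of $C$, since it would extend the opposite end beyond its maximum. So every path equivalent to $P$ contains $C$. Every deleted edge is absent from some equivalent path. Return (a); its last assertion follows from the second invariant. ∎

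### 4.2 Hubs

A *hub* is a vertex $w$ from which two $k$-paths run into different components of $G-w$.

**Lemma 9.** All $k$-paths that start at hubs are equivalent.

*Proof.* Two $k$-paths from a hub $w$ into different components form a single path, so they are equivalent. Any other $k$-path from $w$ is in a different component from at least one of these two, and is equivalent to it.

Now let $w,w'$ be distinct hubs. Choose a $k$-path from $w$ into a component of $G-w$ that avoids $w'$, and symmetrically one from $w'$. Together with any path from $w$ to $w'$, these form a single path. ∎

**Lemma 10.** In case (b) of Lemma 8, let $\mathcal X$ be the set of $k$-paths reachable from $X$ within $B^+$.

(i) If some member of $\mathcal X$ has no edge in $B$, then $P$ is equivalent to a $k$-path starting at a hub.

(ii) Otherwise, every $k$-path equivalent to $P$ in $G$ has an edge in $B$, and those that lie in $B^+$ are exactly the members of $\mathcal X$.

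*Proof.* For (i), such a member lies in the part hanging at some $w\in B$. Another equivalent $k$-path has no edge in that part. Consider a sequence of steps from the first to the second. Just before it first leaves the hanging part, the path has an end at $w$ and lies within that part. Reading the sequence backwards, we also find a $k$-path from $w$ on the side containing $B$. So $w$ is a hub.

For (ii), consider a $k$-path in $G$ with an edge in $B$. Project it to $B^+$ by replacing each portion in a hanging part with the initial segment of the corresponding $T_B(w)$ of the same length. A step from such a path projects to a step in $B^+$, even if it removes the last edge in $B$. By induction, every $k$-path reachable from $X$ projects into $\mathcal X$, and hence has an edge in $B$. If it lies in $B^+$, it is its own projection. ∎

### 4.3 Overall algorithm

**Theorem 2.** For each fixed $c$, the decision problem can be solved in polynomial time in $n$-vertex graphs whose blocks each have at most $n^c$ paths. In particular, this holds for cactus graphs.

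*Proof.* Apply Lemma 8 to the start path $P$ and the goal path $Q$. In case (b), the edges common to all equivalent paths lie in one block. So if either input gives (a), the answer is yes exactly when both give (a) with the same $C$.

Otherwise we have $(B,X)$ for $P$ and $(B',X')$ for $Q$. Search the state spaces of $B^+$ and $B'^+$. If both searches give case (i) of Lemma 10, the answer is yes by Lemma 9.

If, say, the search from $X$ gives case (ii), the answer is yes exactly when $B'=B$ and $X'\in\mathcal X$. Indeed, if $B'\ne B$, then $B$ lies in a part hanging from $B'$. Some path equivalent to $Q$ then has no edge in $B$, and cannot be equivalent to $P$. ∎

An $n$-vertex graph of circuit rank $r$ has at most $2^r\binom n2$ paths of positive length [6]. Theorem 2 therefore applies whenever the blocks have bounded circuit rank. Deleting one spacer edge from a graph of Theorem 1 leaves blocks of circuit rank at most two.

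Two related questions from [6] remain open: the decision problem in block graphs with unbounded cliques, and the optimization problem in cactus graphs.

## 5 Parameterized by feedback vertex set number

The class XL consists of the parameterized problems solvable in space $f(\kappa)\log n$, where $\kappa$ is the parameter and $f$ is computable. It contains the clique problem, so a problem that is XL-hard under parameterized reductions is not fixed-parameter tractable unless FPT = W[1].

### 5.1 Automata

A machine using $c\log n$ space can be converted, effectively in $c$, into a deterministic two-way finite automaton with several reading heads [8]. Acceptance by such an automaton, parameterized by its size, is therefore XL-hard. We may assume that each transition moves one head by one position, and that there is a single accepting configuration, in which the automaton halts.

Let the input, including end markers, be $z_1\dots z_n$. A *key* is a pair consisting of a residue modulo 3 and a symbol. Position $p$ has key $(p\bmod3,z_p)$. Define a *control graph*, depending only on the automaton, with two kinds of node.

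- A *view* consists of an automaton state and one key for each head. It *permits* that key for that head.
- Suppose that the transition from a view moves head $i$ by $d=\pm1$. For each possible new symbol, add a *transit* node. Join it to the old view, and to the view with the new state, the new symbol for head $i$, and that head's residue increased by $d$. It permits the keys permitted by either view.

A *setting* consists of a control node and, for each head, a position with a permitted key. Two settings are adjacent if they differ by moving to an adjacent node, or by moving one head one position. Each configuration of the automaton gives a setting at a view.

**Lemma 11.** The initial and accepting settings are connected if and only if the automaton accepts.

*Proof.* Each transition is simulated by passing through a transit node. Conversely, map a setting at a transit node to a configuration by using the old or new automaton state, according to which key the moving head has. Adjacent settings then map to equal configurations or to the two sides of a transition. Each configuration has at most one successor, and the accepting one has none. So, as in [12], being connected to it is the same as reaching it. ∎

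### 5.2 Gadgets

Our graph is made of *sites*, each with two terminals $\alpha,\beta$. The sites are arranged in a cycle, and a path called a *link* joins each $\beta$ to the next $\alpha$. An *option* of a site is a path whose first vertex is adjacent to $\alpha$ and whose last vertex is adjacent to $\beta$.

- The *node site* has a private option for each control node.
- The *edge site* has a private option for each pair of equal or adjacent control nodes.
- For each head and key there is a *guard site* with two options: a single *key vertex*, and a private *release* option.
- A node's option *conflicts* with the options of pairs that do not contain it, and with the release options of keys that it does not permit. For each conflict, we insert one new vertex into each of the two options. We also create a *wire site*, whose two terminals are adjacent to both new vertices.

Every private option has at least one vertex. Let $\Delta$ be one more than the total number of option vertices, including key vertices.

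Each head also has a *track*, a path with vertices numbered $1,\dots,n\Delta+1$. For $1\le p\le n$, vertex $p\Delta$ is adjacent to that head's key vertex for position $p$. Two more sites use the track.

- The *reader* has $\alpha$ adjacent to track vertex 1, and $\beta$ adjacent to all key vertices of this head.
- The *filler* has $\alpha$ adjacent to the last track vertex, and $\beta$ adjacent to every track vertex.

Let $g=2\Delta-1$. Give each link $2g+3$ edges, and choose $k$ so that a $k$-path misses exactly $g$ vertices of the graph. Deleting the terminals and option vertices leaves a disjoint union of paths. The number of deleted vertices depends only on the automaton.

### 5.3 Tours

A *tour* is a cycle that misses at most $g$ vertices and consists of all the links, together with a path between the terminals of each site.

**Lemma 12.** If the $k$-subpaths of two tours are equivalent, then the tours are connected by a sequence of tours in which one site is rerouted at a time.

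*Proof.* Call the middle edge of each link its *marker*. Each half of a link has $g+1$ inner vertices. So a $k$-path that omits a marker has both ends in that link, one on each side of the marker. It traverses all other links, and closes up along this link to a cycle missing at most $g$ vertices.

Take a sequence of steps between subpaths of the two tours that each omit a marker. Consider two successive members of the sequence among those that omit a marker. If they are one step apart, they close up to the same cycle.

Otherwise, the paths between them contain every marker. The subpath from the first marker to the last is unchanged during that interval, and lies on both cycles. The cycles thus differ only between two consecutive markers. By induction, every cycle is a tour, obtained from the preceding one by rerouting one site. ∎

**Lemma 13.** Every tour determines a setting. Rerouting one site gives an equal or adjacent setting.

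*Proof.* A site's path cannot use another site's terminals. Once the terminals are removed, each private option is a separate component. So the node, edge and guard sites each use exactly one option, and each wire uses exactly one of its two vertices. In particular, conflicting options are never both used.

The node site therefore selects a control node, and the edge site ensures that it can change only to an adjacent one. Keys that are not permitted are occupied by their guards.

For a given head, the reader and filler together can use at most two key vertices. If the reader uses one, its track vertices form a prefix of the track. If it uses two, the filler uses none, and the filler's track vertices form a suffix. Either way, all the reader's track vertices precede all the filler's.

The reader's highest-numbered track vertex must be next to a key vertex on its path. It is therefore $p\Delta$, for some position $p$ whose key is permitted. We take $p$ as the position of the head.

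All track vertices strictly between $p\Delta$ and the filler's lowest vertex are missed by the tour. Rerouting the reader, with the filler fixed, thus changes $p\Delta$ by at most $g<2\Delta$. So it changes $p$ by at most one. ∎

### 5.4 Hardness

**Theorem 3.** The decision problem is XL-hard when parameterized by the number of vertices whose deletion leaves a disjoint union of paths. Hence it is XL-hard when parameterized by the feedback vertex set number.

*Proof.* Call a tour *standard* for a setting if it selects the setting's node, exactly the guards of permitted keys use their release options, and the following holds for each head at position $p$. The reader follows the track to $p\Delta$ and leaves through its key, while the filler covers the rest of the track.

Choose the start and goal to be $k$-subpaths of standard tours for the initial and accepting settings. If they are equivalent, the automaton accepts by Lemmas 11, 12 and 13.

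Conversely, we simulate adjacent settings by rerouting sites. Before a site takes a private option, we move each wire of that option onto the conflicting option, which will be unused.

To change the control node, first let the guards occupy the keys that the new node does not permit. Then select the pair of old and new nodes at the edge site, reroute the node site, and release the newly permitted keys. To advance a head, shorten the filler by $\Delta$ vertices and then extend the reader. To move it back, reverse these operations. Different standard tours for the same setting are connected by rerouting wires and the edge site.

In each rerouting, the old and new tours share a subpath that misses only option vertices and at most $\Delta$ track vertices. This subpath misses at most $g$ vertices, so it is long. By Observation 1, the $k$-subpaths of all these tours are equivalent. Thus, if the automaton accepts, the start can be reconfigured into the goal. ∎

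**Corollary 1.** Let $\mathcal C$ be a nonempty minor-closed class, and parameterize by the number of vertices that must be deleted to obtain a graph in $\mathcal C$. If some path is not in $\mathcal C$, the decision and optimization problems are fixed-parameter tractable. Otherwise both are XL-hard.

*Proof.* If $\mathcal C$ omits a path, it has bounded tree-depth. Adding a vertex raises tree-depth by at most one, and both problems are fixed-parameter tractable in tree-depth [6]. Otherwise $\mathcal C$ contains every disjoint union of paths, and Theorem 3 applies. ∎
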